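\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lef}{\mathbb{L}}
\newcommand{\num}[1]{\par\vspace{0.45cm}\noindent\textbf{#1}}
\newcommand{\pf}{\par\vspace{0.2cm}\noindent\emph{Proof.} }
\newcommand{\fin}{$\qquad\Box$}

\begin{document}

\title{\textbf{On the smallest poles of given order of topological zeta functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how small a pole of order $k$ of a local topological zeta function in $n$ variables can be. We conjecture that below $-(n-k)/2$ only the values $-(n-k)/2-1/i$ occur. We prove this for $k=n-1$, where we determine all possible poles and show that a pole in $]-1,-1/2[$ is minus the log canonical threshold. For arbitrary $k$ we prove it for non-degenerate polynomials, and for all polynomials in the range below $-n/2+(k+2)/6$.
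\end{abstract}

\section{Introduction}

\noindent\textbf{(1.1)} We write $\mathcal{O}_n$ for the ring of holomorphic germs at $0\in\C^n$. Throughout, $f\in\mathcal{O}_n$ is nonzero and vanishes at $0$. Take a projective embedded resolution $g:V\to U\subset\C^n$ of $f^{-1}\{0\}$ which is an isomorphism outside $f^{-1}\{0\}$. With $dx=dx_1\wedge\cdots\wedge dx_n$, put
\[ \mathrm{div}(f\circ g)=\sum_{i\in T}N_iE_i,\qquad \mathrm{div}(g^*dx)=\sum_{i\in T}(\nu_i-1)E_i. \]
Let $E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. The local topological zeta function of Denef and Loeser \cite{DL1} is
\[ Z_f(s)=\sum_{I\subset T}\chi(E_I^\circ\cap g^{-1}\{0\})\prod_{i\in I}\frac{1}{\nu_i+sN_i}. \]
Keeping only the sets $I$ with $d\mid N_i$ for all $i\in I$ gives $Z_f^{(d)}(s)$. These functions do not depend on $g$. Neither does the log canonical threshold $c_0(f)$, the minimum of $\nu_i/N_i$ over the $E_i$ that meet $g^{-1}\{0\}$.

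For $1\le k\le n$, let $\mathcal{P}_{n,k}$ be the set of numbers that are a pole of order at least $k$ of $Z_f(s)$ for some $f\in\mathcal{O}_n$. We also put
\[ \mathcal{S}_0=\{-1/i\mid i\in\Z_{>0}\},\qquad \mathcal{S}_c=\{-c/2-1/i\mid i\in\Z_{>1}\}\quad(c\ge1). \]

\num{(1.2)} Segers and Veys \cite{SV} proved for $n=2$ and $n=3$ that
\[ \mathcal{P}_{n,1}\,\cap\,]-\infty,-(n-1)/2[\;=\mathcal{S}_{n-1}, \]
and they expected the same for every $n$. The lower bound $-n/2$ was obtained in \cite{Se,SVV}. Lemahieu, Segers and Veys \cite{LSV} showed that $\mathcal{P}_{n,1}$ contains $\mathcal{S}_{n-1}$ and all rational numbers in $[-(n-1)/2,0[$.

At the other extreme, Nicaise and Xu \cite{NX} proved a conjecture of Veys: $\mathcal{P}_{n,n}=\mathcal{S}_0$, and a pole of order $n$ equals $-c_0(f)$. The non-degenerate case is in \cite{LV}.

\num{(1.3)} We conjecture that these are the two ends of one statement.
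\begin{quote}
$(*)$\quad If $s_0<-(n-k)/2$ is a pole of $Z_f(s)$ of order at least $k$, then $s_0\in\mathcal{S}_{n-k}$.
\end{quote}
Every element of $\mathcal{S}_{n-k}$ is such a pole for some non-degenerate polynomial, see (5.5). The value $s_0=-1$ never contradicts $(*)$, because $-1<-(n-k)/2$ forces $k\ge n-1$.

\num{(1.4)} We settle the case $k=n-1$ completely. For every $n\ge2$,
\begin{equation}\label{main}
\mathcal{P}_{n,n-1}=\{-1/2-1/i\mid i\in\Z_{>1}\}\;\cup\;\bigl(\Q\cap[-1/2,0[\,\bigr),
\end{equation}
and a pole of order $n-1$ in $]-1,-1/2[$ is equal to $-c_0(f)$. This is Theorem 3.5 together with the examples in (5.5).

For arbitrary $n$ and $k$ we prove $(*)$ in each of the following cases:
\begin{itemize}
\item[(a)] $f$ is any polynomial and $s_0<-n/2+(k+2)/6$ (Theorem 4.0);
\item[(b)] the Hessian of $f$ at $0$ has corank at most $k+1$ (Proposition 4.1.2);
\item[(c)] $f$ is non-degenerate for its Newton polyhedron (Theorem 5.0).
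\end{itemize}
For $k=1$, case (a) is the expectation of \cite{SV} for polynomials; our concern is $k\ge2$. For polynomials in $n\ge4$ variables, (a) shows that the two smallest multiple poles are $-(n-1)/2$ and $-(n-2)/2-1/3$. It also shows that a pole of order $k\ge3$ is at least $-n/2+(k+2)/6$.

We do not prove $(*)$ in full. For polynomials, what remains is the interval $[-n/2+(k+2)/6,-(n-k)/2[$ when $2\le k\le n-2$ and $f$ is degenerate of corank at least $k+2$.

\num{(1.5)} The closest work on poles of order $n-1$ is that of Esterov \cite{Es}, who proves that they are roots of the Bernstein--Sato polynomial. His key inequality, $\alpha\le1$ in the notation of (2.4), extends one of Loeser \cite{Lo} and is derived from the minimal model program. We need the exact shape of a positive $\alpha$, and we obtain it from the Cartier operator. Log canonical thresholds computed along strata of small dimension are studied, for general pairs, in \cite{FMP}.

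\section{Corners}

\noindent\textbf{(2.1)} We use power series in two settings. Either $K=\C$, $y=(y_1,\ldots,y_n)$ and $\delta=\bigwedge dy_i/y_i$, or $K=\C(z)$, $y=(y_1,\ldots,y_{n-1})$ and $\delta=(\bigwedge dy_i/y_i)\wedge dz$. Give the $y_i$ positive weights that are linearly independent over $\Q$, and give $K$ and $\delta$ weight $0$. A nonzero series then has a unique term of lowest weight, its \emph{initial term}.

An \emph{expansion} is an $n$-tuple $\pi$ of series in $K[[y]]$ without constant term and with $\pi^*dx\ne0$. We denote the initial terms of $h\circ\pi$ and $\pi^*dx$ by $\bar h$ and $\overline{dx}$.

Finitely many germs and expansions can be \emph{reduced modulo $p$} as follows. Truncating them at a high order does not change the initial terms. The truncations are defined over a finitely generated subring of $\C$, in which we invert all nonzero coefficients of the numerators and denominators that occur in the truncations and in the initial terms. For every large prime $p$, this ring has a finite residue field $\mathbb{F}$ of characteristic $p$. The initial terms over $\mathbb{F}$ are the reductions of the original ones.

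Over $\mathbb{F}$ we have the Cartier operator $\mathcal{C}$ on rational $n$-forms \cite[\S1.3]{BK}. It is additive and satisfies $\mathcal{C}(h^p\eta)=h\,\mathcal{C}(\eta)$. In any coordinates $t_1,\ldots,t_n$, it sends $t^\gamma\bigwedge dt_i/t_i$ to $t^{\gamma/p}\bigwedge dt_i/t_i$ if $\gamma\in p\Z^n$, and to $0$ otherwise. In particular it preserves $\mathbb{F}[x]\,dx$. It commutes with pull-back by generically \'etale maps, such as the reduction of $\pi$.

\num{(2.2) Lemma.} \textsl{Let $\Lambda\subset\R^n$ be a closed convex cone with nonempty interior and let $\nu\in\Z^n$. Suppose that $\gamma-\nu\in\Lambda$ for every lattice point $\gamma$ in the interior of $\Lambda$. If $-\eta\notin\Lambda$, then there is a linear form $\rho$, nonnegative on $\Lambda$, such that $\rho(\eta)>0$ and}
\begin{equation}\label{alt}
\rho(\nu)\le0\qquad\mbox{\textsl{or}}\qquad \rho(\nu)=1\mbox{ \textsl{and} }\rho(\Z^n)=\Z.
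\end{equation}

\pf The cone $\Lambda$ is the intersection of its tangent half-spaces \cite[Theorem 18.8]{Ro}. So there is a form $\rho\ge0$ on $\Lambda$ with $\rho(\eta)>0$, whose kernel is the only supporting hyperplane at some point $q\in\Lambda$. Assume $\rho(\nu)>0$, and normalize so that $\rho(\nu)=1$.

Let $\gamma\in\Z^n$ with $\rho(\gamma)>0$. By uniqueness of the supporting hyperplane, $\gamma+r_0q$ is interior to $\Lambda$ for some $r_0$. A ball of fixed radius around $\gamma+rq$ then lies in $\Lambda$ for all $r\ge r_0$. By Dirichlet's approximation theorem, there are $r\ge r_0$ for which $rq$ is arbitrarily close to a lattice point $\gamma'$. Then $\gamma+\gamma'$ is interior, so $\rho(\gamma)+\rho(\gamma')\ge1$, while $\rho(\gamma')$ is arbitrarily small. Hence $\rho(\gamma)\ge1$. Thus $1$ is the smallest positive element of the group $\rho(\Z^n)$. \fin

\num{(2.3) Proposition.} \textsl{Let $P\in V$, and let $y_1,\ldots,y_n$ be local coordinates at $P$ which are quotients of holomorphic germs at $g(P)$. Suppose that $g^*dx$ is a unit times $y^\nu\delta$. Let $h_1,\ldots,h_r$ be germs at $g(P)$ such that $h_j\circ g$ is a unit times $y^{M_j}$. If $\eta\in\R^n$ has a positive coordinate, then there is a linear form $\rho$ satisfying (\ref{alt}), $\rho(\eta)>0$, and $\rho(M_j)\ge0$ for all $j$.}

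\pf We may assume $g(P)=0$. Let $\pi$ be the Taylor series of $g$ at $P$. Reduce modulo $p$ the expansion $\pi$, the $h_j$, and the numerators and denominators of the $y_i$. Let $\Sigma\subset\Z_{\ge0}^n$ be the semigroup of exponents of the $\bar h$, for nonzero $h\in\mathbb{F}[x]$. It contains the $M_j$ and generates the group $\Z^n$. Let $\Lambda$ be the closed convex cone spanned by $\Sigma$. Then $-\eta\notin\Lambda$.

Let $\gamma$ be an interior lattice point of $\Lambda$. It is interior to the cone of a finitely generated subsemigroup of $\Sigma$ that generates $\Z^n$. Such a semigroup contains all lattice points in some translate of its cone. So for large $e$ there is an $h\in\mathbb{F}[x]$ such that $\bar h$ has exponent $p^e\gamma-\nu$. The initial term of $\pi^*(h\,dx)$ then has exponent $p^e\gamma$.

Write $\mathcal{C}^e(h\,dx)=h'dx$ with $h'\in\mathbb{F}[x]$. The initial term of $\pi^*(h'dx)=\mathcal{C}^e\pi^*(h\,dx)$ has exponent $\gamma$. Therefore $\gamma-\nu\in\Sigma$, and (2.2) applies. \fin

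\vspace{0.2cm}
Since $g$ is projective, it comes from a birational morphism of schemes over the local ring at $g(P)$. Coordinates as in (2.3), including equations of the $E_i$ through $P$, therefore always exist.

\num{(2.4) Corollary.} \textsl{Suppose that $\nu_i/N_i=\kappa$ for $i=1,\ldots,n-1$, and let $C$ be a connected component of $E_1\cap\cdots\cap E_{n-1}$.}

\textsl{(a) If $g(C)$ is not a point, then $-\kappa\in\mathcal{S}_0$.}

\noindent\textsl{Let a further component $E_n$ meet $C$, and put $\alpha=\nu_n-\kappa N_n$.}

\textsl{(b) If $\alpha=0$, then $-\kappa\in\mathcal{S}_0$.}

\textsl{(c) If $\alpha>0$, then $\alpha=(1-m\kappa)/b$ with $m\in\Z_{\ge0}$ and $b\in\Z_{>0}$.}

\textsl{(d) If $\alpha=1$, then $\gcd(N_1,\ldots,N_{n-1})$ divides $N_n$.}

\pf At a point of $C\cap E_n$ the exponents of $g^*dx$ and $f\circ g$ satisfy $\nu=\kappa N+\alpha e_n$, where $e_n$ is the last basis vector. We apply (2.3) with $h_1=f$.

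For (b) take $\eta=N$. Then $\rho(\nu)>0$, so $1=\kappa\rho(N)$ with $\rho(N)\in\Z$. For (c) take $\eta=e_n$. Again $\rho(\nu)>0$, so $1=\kappa m+\alpha b$ with the integers $m=\rho(N)\ge0$ and $b=\rho(e_n)>0$. If $\alpha=1$, this forces $\rho(e_n)=1$ and $\rho(N)=0$, which gives (d).

For (a) take a general point of $C$. There we can choose for $y_n$ the pull-back of a function $h_2=x_j-c$, and $\nu=\kappa N+e_n$. Take $\eta=N$. Since $\rho(e_n)\ge0$, we get $1=\kappa\rho(N)+\rho(e_n)$ with $\rho$ integral. Hence $\rho(e_n)=0$ and $\kappa=1/\rho(N)$. \fin

\vspace{0.2cm}\noindent\textsl{Remark.} Parts (a) and (b) are known for polynomials \cite{Es,NX}. Part (b) gives $(*)$ for $k=n$.

\section{Curves}

\noindent\textbf{(3.1)} Let $n\ge2$ and $d\ge1$. Until (3.4) we suppose that $-\kappa$ is a pole of $Z_f^{(d)}(s)$ of order at least $n-1$, with $\kappa>1/2$ and $\kappa\ne1$. Then $-\kappa\notin\mathcal{S}_0$. So every curve $C$ as in (2.4) that meets $g^{-1}\{0\}$ is contained in it, and meets no further component of ratio $\kappa$.

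Let $P_1,\ldots,P_r$ be the points where $C$ meets other components. Denote the numerical data of these components by $(N'_j,\nu'_j)$, and put $\alpha_j=\nu'_j-\kappa N'_j\ne0$. The residue along $C$ of $g^*(dx/f^\kappa)$ is a multivalued form of order $\alpha_j-1$ at $P_j$ and of order $0$ elsewhere. Taking its degree, and intersecting $\mathrm{div}(f\circ g)$ with $C$, we find
\begin{equation}\label{rel}
\sum_j(1-\alpha_j)=\chi(C),\qquad \sum_jN'_j\equiv0\pmod{\gcd(N_1,\ldots,N_{n-1})}.
\end{equation}
The coefficient of $(s+\kappa)^{1-n}$ in $Z_f^{(d)}(s)$ is the sum of $\mathcal{R}/(N_1\cdots N_{n-1})$ over the curves $C$ with $d\mid N_1,\ldots,N_{n-1}$, where
\[ \mathcal{R}=\chi(C)-r+\sum_{j\,:\,d\mid N'_j}\alpha_j^{-1}. \]
Fix such a curve with $\mathcal{R}\ne0$. By (2.4d), discarding the points with $\alpha_j=1$ affects neither $\mathcal{R}$ nor (\ref{rel}), and we do so. By (2.4c), the remaining points have $\alpha_j\le1/2$.

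If $r=0$, then $\mathcal{R}=\chi(C)=0$. So $r>0$, and (\ref{rel}) gives $C\cong\mathbb{P}^1$. If $r=1$, then $\alpha_1=-1$ and $d\mid N'_1$. If $r=2$, then $\alpha_1=-\alpha_2$, and $d$ divides both or neither of $N_1',N_2'$. In both cases $\mathcal{R}=0$, as in \cite[(2.10)]{SV}. Hence either $r=3$ and $\alpha_1+\alpha_2+\alpha_3=1$, or $r=4$ and every $\alpha_j$ is $1/2$. In particular, \emph{all $\alpha_j$ are positive}.

\num{(3.2)} In the fraction field of $\mathcal{O}_n$, choose equations $y_1,\ldots,y_{n-1}$ of $E_1,\ldots,E_{n-1}$ at the generic point of $C$, and an element $z$ that restricts to a coordinate on $C\cong\mathbb{P}^1$. This gives an expansion of $g$ in $\C(z)[[y]]$, with
\[ \bar f=\phi(z)y^N,\qquad \overline{dx}=\psi(z)y^\nu\delta,\qquad \nu=\kappa N. \]
The residue form of (3.1) is $\psi\phi^{-\kappa}dz$. We put $\beta=1-\kappa$.

\num{(3.3) Lemma.} \textsl{We have $0<\beta<1/2$, and some $\alpha_j$ equals $\beta/b$ with $b\in\Z_{>0}$. Consequently $r=3$.}

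\pf The form $\Omega=\overline{dx}/\bar f^\kappa=\psi\phi^{-\kappa}\delta$ has a normal crossings divisor on $(\mathbb{P}^1)^{n-1}\times C$. For a divisorial valuation $v$ of $L=\C(y,z)$, put $a(v)=1+v(\Omega)$. Then
\begin{equation}\label{disc}
a(v)=l+b\alpha_j\qquad\mbox{for some }j\mbox{ and some }l,b\in\Z_{\ge0}.
\end{equation}
Here $l$ is the log discrepancy of $v$ with respect to the reduced divisor, and $b$ is the value of $v$ on the fibre over $P_j$. At most one of these fibres contains the centre of $v$.

Let $R\subset L$ be the ring spanned by the $\bar h$, for nonzero $h\in\mathcal{O}_n$. Its fraction field is $L$. We use the familiar device of passing to the initial part of a derivation. Write $D=\partial/\partial x_1$ in terms of the $y_i\partial/\partial y_i$ and $\partial/\partial z$. By Cramer's rule, its coefficients lie in $\C(z)[[y]][1/y_1\cdots y_{n-1}]$. Let $\bar D$ be the part of lowest weight. This weight is negative, because $Dx_1=1$. For each $h$, the element $\bar D\bar h$ is either $0$ or the initial term of $Dh$. Hence $\bar D$ is a nonzero locally nilpotent derivation of $R$.

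It follows that $L=L_0(t)$, $R\subset L_0[t]$ and $\bar D=\partial/\partial t$, where $L_0$ is the kernel of $\bar D$ on $L$. The Lie derivative of $dx$ along $D$ vanishes, so that of $\overline{dx}$ along $\bar D$ vanishes too. Thus $\overline{dx}=dt\wedge\eta$ for an $(n-1)$-form $\eta$ of $L_0$.

The place $t=\infty$ has $a=-1+\kappa\deg_t\bar f$. By (\ref{disc}), $\bar f$ is not constant in $t$. An irreducible factor of $\bar f$ in $L_0[t]$ of multiplicity $m$ has $a=1-m\kappa$. Now (\ref{disc}) gives $m=1$, $\kappa<1$, $l=0$ and $\beta=b\alpha_j$. \fin

\num{(3.4) Lemma.} \textsl{We have $\kappa=c_0(f)$.}

\pf We follow the idea that $F$-purity implies log canonicity \cite{HW}. Suppose that $c_0(f)<\kappa$. Then there is a point of $g^{-1}\{0\}$ at which the exponents $N''$ of $f\circ g$ and $\nu''$ of $g^*dx$ satisfy $w\cdot\nu''<\kappa\,w\cdot N''$ for suitable weights $w$. Let $\pi''$ be the expansion of $g$ at that point.

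Place $P_1,P_2,P_3$ at $z=0,1,\infty$, and let $M$ be the denominator of $\kappa$. Then $\phi^{M\kappa}$ is a nonzero constant times $\psi^Mz^{M(1-\alpha_1)}(1-z)^{M(1-\alpha_2)}$. Reduce $f$ and both expansions modulo a large prime $p\equiv1\pmod M$. In the expansion of (3.2), the initial term of $f^{(p-1)\kappa}dx$ is a nonzero constant times
\[ (\psi y^\nu)^p\;z^{(p-1)(1-\alpha_1)}(1-z)^{(p-1)(1-\alpha_2)}\,\delta. \]
The displayed polynomial in $z$ has degree $(p-1)(1+\alpha_3)<2p-1$. Its coefficient of $z^{p-1}$ is $\pm\binom{(p-1)(1-\alpha_2)}{(p-1)\alpha_1}$, which is not divisible by $p$.

Write $\mathcal{C}(f^{(p-1)\kappa}dx)=h\,dx$ with $h\in\mathbb{F}[x]$. By the above, the initial term of this form is a nonzero constant times $\overline{dx}$, so $h(0)\ne0$. Comparing lowest weights in the expansion $\pi''$ now gives
\[ p\,w\cdot\nu''\ \ge\ (p-1)\kappa\,w\cdot N''+w\cdot\nu'', \]
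a contradiction. \fin

\num{(3.5) Theorem.} \textsl{Let $n\ge2$, $f\in\mathcal{O}_n$ and $d\ge1$. If $s_0<-1/2$ is a pole of $Z_f^{(d)}(s)$ of order at least $n-1$, then $s_0=-1/2-1/i$ for some $i\in\Z_{>1}$. If moreover $s_0\ne-1$, then $s_0=-c_0(f)$.}

\pf We may assume $s_0=-\kappa\ne-1$. The second statement is (3.4). By (2.4c) and (3.3), each of $\alpha_1,\alpha_2,\alpha_3$ has the form $\beta/b$ or the form $1/c$ with $c\ge2$, and the first form occurs.

Replace each $\beta/b$ by $1/(2b)$. This yields three unit fractions with sum larger than $1$. Their denominators are therefore $(2,2,c)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Solving $\alpha_1+\alpha_2+\alpha_3=1$ for $\beta=1/2-1/i>0$ leaves the following possibilities.
\[
\begin{array}{l|c||l|c}
(\alpha_1,\alpha_2,\alpha_3)&i&(\alpha_1,\alpha_2,\alpha_3)&i\\ \hline
(\beta,1/2,1/c)&c&(\beta,1/3,1/c),\ c=3,4,5&6,\ 12,\ 30\\
(\beta,\beta,1/c)&2c&(1/2,1/3,\beta/2)&6\\
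(\beta,1/2,\beta/b)&2b+2&(\beta,1/3,\beta/2)&18\\
(\beta,\beta,\beta/b)&4b+2&&
\end{array}
\]
In every case $i$ is an integer and $\kappa=1/2+1/i$. \fin

\section{Arbitrary order}

The goal of this section is a result that holds for every order and every polynomial.

\num{(4.0) Theorem.} \textsl{Let $f$ be a polynomial in $n$ variables. If $s_0<-n/2+(k+2)/6$ is a pole of $Z_f(s)$ of order at least $k\ge1$, then $s_0\in\mathcal{S}_{n-k}$.}

\vspace{0.2cm}
Such a pole is less than $-(n-k)/2$. By (1.3) and (2.4b), we may assume in this section that $s_0\ne-1$ and $k<n$. Then $f$ is singular at $0$. By its corank we mean the corank of its Hessian at $0$. It is convenient to use
\[ Y_f(s)=\frac{1-(s+1)Z_f(s)}{s}. \]
Outside $\{0,-1\}$ this function has the same poles as $Z_f(s)$, with the same orders.

\subsection{Corank at most $k+1$}

\noindent\textbf{(4.1.1)} Let $h$ be a nonzero germ vanishing at $0$, and let $u,v$ be new variables. Then
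\begin{equation}\label{TS}
Y_{h+u^2}(s)=\tfrac12Y_h(s+\tfrac12)+\tfrac32Z_h^{(2)}(s+\tfrac12),\qquad Y_{h+uv}(s)=Y_h(s+1).
\end{equation}
The first equality is the suspension formula of \cite{ACLM}, stated in \cite[(3.2.1)]{SV}, rewritten in terms of $Y$.

The second is an instance of the Thom--Sebastiani principle, which we check directly. Normalize the motivic measure on arcs through $0$ to have total mass $1$. Let $M_m(h)$ be the measure of $\{\mathrm{ord}\,h\ge m\}$, and put $\Delta_m(h)=\Lef M_{m+1}(h)-M_m(h)$. The motivic zeta function $Z=\sum_{m\ge1}(M_m-M_{m+1})\Lef^{-ms}$ satisfies
\[ \sum_{m\ge1}\Delta_m(h)\Lef^{-ms}=(\Lef-1)\frac{\Lef^{-s}-Z}{1-\Lef^{-s}}-Z. \]
Since $Z$ specializes to $Z_h(s)$ \cite[\S2.3]{DL2}, this series specializes to $Y_h(s)$. Arcs with $\mathrm{ord}\,v<m$ contribute $0$ to $\Delta_m(h+uv)$, because for fixed $v$ the product $uv$ is equidistributed in an ideal containing $t^m$. The other $v$ have measure $\Lef^{1-m}$, and for them $\mathrm{ord}\,uv>m$. Hence $\Delta_m(h+uv)=\Lef^{1-m}\Delta_m(h)$, as required.

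\num{(4.1.2) Proposition.} \textsl{Statement $(*)$ holds for every $f\in\mathcal{O}_n$ of corank at most $k+1$.}

\pf By the splitting lemma, $f$ is the sum of a germ $h\in\mathcal{O}_{k+1}$ and $r=n-k-1$ squares of other variables. If $h=0$, the only possible poles are $-1$ and $-r/2>-(n-k)/2$. Otherwise, (\ref{TS}) shows that $Y_f(s)$ is a linear combination of $Y_h(s+r/2)$ and $Z_h^{(2)}(s+r/2)$. So $s_0+r/2<-1/2$ is a pole of order at least $k$ of $Z_h(s)$ or $Z_h^{(2)}(s)$. Now apply (3.5). \fin

\subsection{Corank larger than $k+1$}

\noindent\textbf{(4.2.1)} We use Quek's logarithmic version \cite{Qu} of the weighted resolution algorithm of \cite{ATW}. Near a point $P$, a toroidal Deligne--Mumford stack $(X,\partial X)$ is \'etale locally the product of an affine toric variety, with its boundary, and an affine space. Let $\sigma_P$ be the cone of the first factor. The $n-\dim\sigma_P$ coordinates of the second factor are called ordinary parameters. For an ideal $\mathcal{I}$, let $\mathcal{D}\mathcal{I}$ be generated by $\mathcal{I}$ and its logarithmic derivatives. We need the following from \cite[\S6 and Theorem 7.1]{Qu}.

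\begin{itemize}
\item[(i)] At each of its zeros, a nowhere zero ideal $\mathcal{I}$ has an invariant. This is a nondecreasing sequence of rational numbers $a_1,\ldots,a_c$, possibly followed by $\infty$. Invariants are ordered lexicographically, a truncation counting as larger. The first entry is the logarithmic order of $\mathcal{I}$, an integer or $\infty$. If it is $2$, the other entries form the invariant of the restriction of $\mathcal{I}+(\mathcal{D}\mathcal{I})^2$ to $\{z_1=0\}$, for an ordinary parameter $z_1\in\mathcal{D}\mathcal{I}$.

\item[(ii)] The locus of maximal invariant carries a centre, locally of the form $(z_1^{a_1},\ldots,z_c^{a_c},Q)$. Here the $z_j$ are ordinary parameters and $Q$ is zero or a rational power of a monomial ideal. The associated weighted blowing-up $X'\to X$ is toroidal, with boundary the union of the preimage of $\partial X$ and the exceptional divisor. The centre pulls back to a divisor $F$, and $\mathcal{I}\mathcal{O}_{X'}=\mathcal{O}(-F)\mathcal{I}'$. The maximal invariant of $\mathcal{I}'$ is smaller than that of $\mathcal{I}$.
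\end{itemize}

Up to roots and quotients, the monomials on $X'$ are generated by those on $X$ and an equation of $F$. So, if $P'$ lies over $P$, the map
\begin{equation}\label{inj}
\sigma_{P'}\longrightarrow\sigma_P\times\R_{\ge0}
\end{equation}
with second component $w\mapsto w(F)$ is injective.

The blowing-up becomes toric when the divisors $\{z_j=0\}$ are added to the boundary. The pull-back of $\{z_j=0\}$ is its strict transform plus $F/a_j$. Hence $K_{X'}+\partial X'$ is the pull-back of $K_X+\partial X$ plus $(\sum_j1/a_j)F$.

\num{(4.2.2)} Start with the ideal $(f)$ on $\C^n$, with empty boundary. Repeat (ii) until the logarithmic order is everywhere at most $1$, and call the result $X$. All entries of all invariants used are at least $2$. Let $F_l$ be the pull-back to $X$ of the divisor of step $l$, and let $\beta_l=\sum_j1/a_j$ for that step. For $P\in X$ over $0$ and $w\in\sigma_P$, put
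\begin{equation}\label{AN}
N(w)=\sum_lw(F_l),\qquad \nu(w)=\sum_l\beta_l\,w(F_l).
\end{equation}
Near $P$, the function $f$ is the monomial with exponent $N$ times a unit or an ordinary parameter. The form $dx$ is the monomial with exponent $\nu$ times a generator of the logarithmic $n$-forms.

\num{(4.2.3) Lemma.} \textsl{If $-\kappa\ne-1$ is a pole of $Z_f(s)$ of order at least $k$, then for some $P$ over $0$ the cone $\sigma_P$ contains $k$ linearly independent vectors $w$ with $\nu(w)=\kappa N(w)$.}

\pf Choose $g$ so that it factors through the coarse space $\bar X$ of $X$. For $P\in\bar X$, define $Z_P(s)$ by replacing $g^{-1}\{0\}$ in (1.1) by the fibre over $P$. By the additivity and multiplicativity of $\chi$, the function $Z_f(s)$ is a finite linear combination of the $Z_P(s)$ with $P$ over $0$. As for $Z_f(s)$, the change of variables formula shows that $Z_P(s)$ can be computed on any resolution of an \'etale neighbourhood of $P$ on which $f$ and $dx$ have normal crossings.

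The stabilizer of $P$ acts faithfully on the sum of the fibres of the exceptional line bundles, so it is abelian. It preserves each $F_l$, so by (\ref{inj}) it acts trivially on $\sigma_P$. We can therefore choose the monomials and the ordinary parameters to be eigenvectors, including the parameter that occurs in $f$, if there is one. Thus $\bar X$ is \'etale locally toric with cone $\sigma_P\times\R_{\ge0}^{n-\dim\sigma_P}$, and $f$ and $dx$ are monomial up to units. A toric resolution shows that $Z_P(s)$ is a constant times
\[ (s+1)^{-\epsilon}\int_{\sigma_P}e^{-\nu(w)-sN(w)}dw,\qquad\epsilon\in\{0,1\}. \]
Triangulate $\sigma_P$. A simplicial cone with generators $w_j$ contributes a constant times $\prod_j(\nu(w_j)+sN(w_j))^{-1}$, and the lemma follows. \fin

\num{(4.2.4)} \emph{Proof of Theorem 4.0.} By (4.1.2) we may assume that the Hessian has rank at most $n-k-2$. Put $\kappa=-s_0$ and take $P$ as in (4.2.3). Call a step \emph{relevant} if its centre contains the image of $P$. Only these steps occur in (\ref{AN}).

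For step $l$, let $c_l$ be the number of finite entries of the invariant, and let $r_l$ be the number of entries equal to $2$. By (i), the first entry different from $2$ is an integer or $\infty$. Hence
\[ \beta_l\le \frac{r_l}{2}+\frac{c_l-r_l}{3}=\frac{c_l}{3}+\frac{r_l}{6}. \]
Since the invariants decrease and their entries are at least $2$, the numbers $r_l$ do not decrease.

\vspace{0.2cm}\noindent\textsl{Case 1: $r_l\le n-k$ for all relevant steps.} At the first relevant step, the invariant is that of $(f)$ at $0\in\C^n$. We have $\mathcal{D}(\mathcal{I}+(\mathcal{D}\mathcal{I})^2)\subset\mathcal{D}\mathcal{I}$ for every $\mathcal{I}$. So (i) shows that the ideal generated by $f$ and its partial derivatives contains $r_l$ independent parameters. Thus $r_l$ is at most the rank of the Hessian, and we have $r_l\le n-k-2$ and $c_l\le n$.

At every later relevant step the image of $P$ lies on the boundary, so $c_l\le n-1$, while $r_l\le n-k$. In both situations $\beta_l\le n/2-(k+2)/6$. By (\ref{AN}), $\kappa$ is a weighted average of these $\beta_l$. This contradicts the hypothesis on $s_0$.

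\vspace{0.2cm}\noindent\textsl{Case 2: $r_l\ge n-k+1$ for the last relevant step $l$.} Let $P_0$ be the image of $P$ just before this step. By (\ref{inj}),
\[ k\le\dim\sigma_P\le\dim\sigma_{P_0}+1\le n-c_l+1\le n-r_l+1\le k. \]
So all these are equalities. It follows that $\beta_l=(n-k+1)/2$, and that $\nu=\kappa N$ on the whole linear span of $\sigma_P$. The map from this span to the span of $\sigma_{P_0}$ kills a nonzero vector $w$. For this vector, $w(F_l)$ is the only nonzero term of $N(w)$. Hence $\kappa=\beta_l=(n-k)/2+1/2$, and $s_0\in\mathcal{S}_{n-k}$. \fin

\section{Non-degenerate polynomials}

Here we obtain the full statement $(*)$ under the usual genericity condition.

\num{(5.0) Theorem.} \textsl{Let $f$ be a polynomial in $n$ variables which is non-degenerate with respect to the compact faces of its Newton polyhedron. If $s_0<-(n-k)/2$ is a pole of $Z_f(s)$ of order at least $k$, then $s_0\in\mathcal{S}_{n-k}$.}

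\num{(5.1)} For $w\in\R_{\ge0}^n$, let $N(w)$ be the minimum of $a\cdot w$ over the vertices $a$ of the Newton polyhedron. For a compact face $\tau$ with dual cone $\sigma_\tau$, and for $\xi\in\R_{>0}^n$, put
\[ J_\tau=\int_{\sigma_\tau}e^{-\xi\cdot w-sN(w)}dw, \]
with the measure normalized by the lattice. Let $v(\tau)$ be $(\dim\tau)!$ times the lattice volume of $\tau$. The formula of \cite[Th\'eor\`eme 5.3]{DL1} says that, for $\xi=\mathbf{1}=(1,\ldots,1)$,
\begin{equation}\label{DL}
Z_f(s)=\sum_{\dim\tau=0}J_\tau+\frac{s}{s+1}\sum_{\dim\tau>0}(-1)^{\dim\tau}v(\tau)J_\tau.
\end{equation}

We also use a standard identity \cite[Chapters 5 and 8]{Ba}. Suppose that a polyhedral cone of full dimension is triangulated by the cones on bases $B$, and write $\zeta=\sum_{b\in B}\lambda_bb$ for each $B$. Then the rational function
\begin{equation}\label{dual}
\sum_B\Bigl(|\det B|\prod_{b\in B}\lambda_b\Bigr)^{-1}
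\end{equation}
of $\zeta$ is zero if the cone contains a line. Otherwise it is the integral of $e^{-\zeta}$ over the dual cone.

\num{(5.2)} Let $\Gamma\subset\R^{n+1}$ be the cone generated by $e_0=(0,1)$, the vectors $(e_i,0)$, and the vectors $(a,-1)$ for the vertices $a$. Its dual is $\{(w,\mu)\mid w\ge0,\ 0\le\mu\le N(w)\}$. Take the pulling triangulation of $\Gamma$ in which $e_0$ comes first, then the rays of the form $(e_i,0)$, and then the others. Every maximal simplex of a face contains the first ray of that face.

A maximal simplex $B$ consists of $e_0$, vectors $(a,-1)$ with $a\in A_B$, and vectors $(e_i,0)$ with $i\in I_B$, where $|A_B|+|I_B|=n$. These last $n$ vectors lie in a facet not containing $e_0$. So there is a $w_B\ge0$ with $a\cdot w_B=1$ for $a\in A_B$ and $(w_B)_i=0$ for $i\in I_B$. Write
\[ \xi=\sum_{a\in A_B}\lambda_aa+\sum_{i\in I_B}\lambda_ie_i. \]
Then the coefficient of $e_0$ in $(\xi,s)$ is $s+\xi\cdot w_B$. Let $G_B$ be the finite group of families $\theta=(\theta_a)_{a\in A_B}$ in $(\Q/\Z)^2$ with $\sum_a\theta_a=0$ and $\sum_aa_i\theta_a=0$ for all $i$.

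\vspace{0.2cm}\noindent\textbf{Lemma.} \textsl{The function $Y_f(s)$ is the limit for $\xi\to\mathbf{1}$ of}
\begin{equation}\label{vertex}
\sum_B\sum_{\theta\in G_B}\frac{(-1)^{\#\{a\,\mid\,\theta_a\ne0\}}}{|\det B|\,(s+\xi\cdot w_B)}\ \prod_{i\in I_B}\frac1{\lambda_i}\ \prod_{a\,:\,\theta_a=0}\frac{1-\lambda_a}{\lambda_a}.
\end{equation}

\pf Let $A$ be a subset of some $A_B$. Let $v(A)$ be the index, in its saturation, of the lattice generated by the $(a,-1)$ with $a\in A$. Put
\[ W_A=\sum_{B\,:\,A\subset A_B}\Bigl(|\det B|\,(s+\xi\cdot w_B)\prod_{i\in I_B}\lambda_i\prod_{a\in A_B\setminus A}\lambda_a\Bigr)^{-1}. \]
The simplices containing $A$ triangulate the image of $\Gamma$ modulo the span of $A$, with determinants $|\det B|/v(A)$. Suppose that $A\ne\emptyset$. This image contains no line exactly when $A$ is a maximal simplex of a face of $\Gamma$. By our ordering, that face is then the cone over a compact face $\tau$. So (\ref{dual}) gives $v(A)W_A=J_\tau$ in this case, and $W_A=0$ otherwise. The $v(A)$ belonging to a given $\tau$ add up to $v(\tau)$.

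For $A=\emptyset$, integration over $\mu$ gives $W_\emptyset=(\prod\xi_i^{-1}-\sum_{\dim\tau=0}J_\tau)/s$. By (\ref{DL}), the sum $\sum_A(-1)^{|A|}v(A)^2W_A$ therefore equals $Y_f(s)$ at $\xi=\mathbf{1}$.

Finally, $v(A)^2$ is the number of $\theta\in G_B$ supported in $A$. Summing over $A$ for fixed $B$ and $\theta$ gives (\ref{vertex}). \fin

\vspace{0.2cm}
The factors $1-\lambda_a$ account for the known cancellation at $B_1$-facets, compare \cite{De}.

\num{(5.3) Lemma.} \textsl{Let $A\subset\Z_{\ge0}^n$ be finite, and let $w\ge0$ satisfy $a\cdot w=1$ for all $a\in A$. Let $\lambda_a\in\Q$ and $O\subset A$ be such that, for every $i$ with $w_i>0$,}
\[ \sum_{a\in A}\lambda_aa_i=1\qquad\mbox{\textsl{and}}\qquad\sum_{a\in A}a_i+\sum_{a\in O}a_i\ge2. \]
\textsl{Put $\kappa=\sum w_i$ and $D=|A|+|O|$. Then $\kappa\le D/2$. If $\kappa>(D-1)/2$, then $\kappa=(D-1)/2+1/h$ with $h\in\Z_{>1}$.}

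\pf Note that $\kappa=\sum\lambda_a$. Let $A_0$ be the set of $a$ with $\lambda_a\in\Z$, and let $A_1=A\setminus A_0$. Let $t$ be an odd integer prime to the denominators of the $\lambda_a$, and write $\{\cdot\}$ for the fractional part. If $w_i>0$, then
\[ \sum_{a\in A_1}\{t\lambda_a\}a_i+\frac12\Bigl(\sum_{a\in A_0}a_i+\sum_{a\in O}a_i\Bigr)\ge1. \]
Indeed, the first sum is a nonnegative integer. If it is zero, then $a_i=0$ for all $a\in A_1$, and the hypothesis applies to the second term. Multiply by $w_i$ and add:
\[ T_t:=\sum_{a\in A_1}\{t\lambda_a\}+\frac{|A_0|+|O|}{2}\ \ge\ \kappa. \]
Since $T_t+T_{-t}=D$, we get $\kappa\le T_t\le D-\kappa$, and so $\kappa\le D/2$.

Now let $\kappa=(D-1)/2+u/h$, with $0<u/h\le1/2$ in lowest terms. Then $T_t-(D-1)/2$ lies in $[u/h,1-u/h]$. Modulo $\Z$ it is congruent to $tu/h+\epsilon$, where $\epsilon\in\{0,1/2\}$ does not depend on $t$. As $t$ varies, $tu$ runs through all units modulo $h$. So in $\R/\Z$, every reduced fraction with denominator $h$ has distance at least $u/h$ from $\epsilon$.

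If $\epsilon=0$, the fraction $1/h$ gives $u=1$. Suppose that $\epsilon=1/2$. For odd $h$, the numerator $(h-1)/2$ gives a contradiction. For $4\mid h$, the numerator $h/2-1$ gives $u=1$. For $h\equiv2\pmod4$, the numerator $h/2-2$ gives $u\le2$, and $u$ is odd. \fin

\num{(5.4)} \emph{Proof of Theorem 5.0.} We may assume $s_0=-\kappa\ne-1$. Substitute $\xi=\mathbf{1}+\varepsilon\xi'$ in (\ref{vertex}), with $\xi'$ general, and take the constant term in $\varepsilon$. Each summand has the form $c(\varepsilon)/(s+\xi\cdot w_B)$. If $c(\varepsilon)=O(\varepsilon^{-m})$, its contribution has no pole except at $-\mathbf{1}\cdot w_B$, and there the order is at most $m+1$.

From now on evaluate the $\lambda_a$ at $\xi=\mathbf{1}$. For a pair $(B,\theta)$, put
\[ A=\{a\in A_B\mid(\lambda_a,\theta_a)\ne(0,0)\},\qquad O=\{a\in A_B\mid(\lambda_a,\theta_a)=(1,0)\}. \]
We can take $m=|I_B|+|A_B\setminus A|-|O|=n-|A|-|O|$. Hence some pair $(B,\theta)$ satisfies $\mathbf{1}\cdot w_B=\kappa$ and $|A|+|O|\le n-k+1$.

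Let $(w_B)_i>0$. Then $i\notin I_B$, so $\sum_{a\in A}\lambda_aa_i=1$. Also $\sum_{a\in A}a_i\theta_a=0$. If $\sum_{a\in A}a_i=1$, the unique $a\in A$ with $a_i=1$ therefore belongs to $O$. So (5.3) applies, with $D\le n-k+1$. Since $\kappa>(n-k)/2$, it gives $D=n-k+1$ and $\kappa=(n-k)/2+1/h$. \fin

\num{(5.5)} \textsl{Examples.} We substitute $X=x_1\cdots x_k$ for one variable in the examples of \cite{LSV}.

\vspace{0.2cm}
(a) We show that $\mathcal{S}_{n-k}\subset\mathcal{P}_{n,k}$. For $k=n$ take $X^i$. For $r=n-k>0$ and $i\ge2$, take $f=X^i+x_{k+1}^2+\cdots+x_n^2$. There are $k$ simplices $B$, each containing all vertices and all but one of $(e_1,0),\ldots,(e_k,0)$. For $\xi=(\xi_1,\ldots,\xi_k,1,\ldots,1)$, the sum (\ref{vertex}) is
\[ \sum_{l=1}^k\frac{\Phi(\xi_l)}{\prod_{m\le k,\,m\ne l}(\xi_m-\xi_l)},\qquad \Phi(t)=\frac{c(t)}{s+r/2+t/i}, \]
where $c(t)$ is regular at $1$ and depends only on $r$ and $i$. This is a divided difference, so $Y_f(s)=\pm\Phi^{(k-1)}(1)/(k-1)!$.

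For $k=1$, the number $-r/2-1/i$ is a pole of $Z_f(s)$ by \cite{SV} and \cite[\S2]{LSV}. It is a double pole in the one case where it equals $-1$. Hence $c(1)\ne0$. So for every $k$, the function $Z_f(s)$ has a pole of order at least $k$ at $-r/2-1/i$.

\vspace{0.2cm}
(b) Let $k=n-1$ and $f=X^a(X^{2c}+x_n^2)$, with $a>2$ and $c\ge1$. Formula (\ref{DL}) gives
\[ Z_f(s)=\frac{1}{(1+2s)(1+as)^k}-\frac{2s^2}{(1+s)(1+2s)\,(1+c+(a+2c)s)^k}. \]
Thus $-(1+c)/(a+2c)$ is a pole of order $n-1$. For positive integers $u,v$ with $u/v<1/2$, the choice $c=2u-1$ and $a=2v-4u+2$ makes this pole equal to $-u/v$. The value $-1/2$ is obtained from $(x_1\cdots x_n)^2$. Together with (a) and Theorem 3.5, this proves (\ref{main}).

{\footnotesize
\begin{thebibliography}{ACLM}
\bibitem[ATW]{ATW} D. Abramovich, M. Temkin and J. W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024).
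\bibitem[ACLM]{ACLM} E. Artal Bartolo, P. Cassou-Nogu\`es, I. Luengo and A. Melle Hern\'andez, \emph{The Denef--Loeser zeta function is not a topological invariant}, J. London Math. Soc. \textbf{65} (2002).
\bibitem[Ba]{Ba} A. Barvinok, \emph{Integer points in polyhedra}, European Math. Soc., 2008.
\bibitem[BK]{BK} M. Brion and S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[De]{De} J. Denef, \emph{Poles of $p$-adic complex powers and Newton polyhedra}, Nieuw Arch. Wisk. \textbf{13} (1995).
\bibitem[DL1]{DL1} J. Denef and F. Loeser, \emph{Caract\'eristiques d'Euler-Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992).
\bibitem[DL2]{DL2} J. Denef and F. Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. \textbf{7} (1998).
\bibitem[Es]{Es} A. Esterov, \emph{The monodromy conjecture for high order poles, and norms of residue antiderivatives}, arXiv:2610.22111.
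\bibitem[FMP]{FMP} F. Figueroa, J. Moraga and J. Peng, \emph{Log canonical thresholds and coregularity}, arXiv:2204.05408.
\bibitem[HW]{HW} N. Hara and K.-i. Watanabe, \emph{F-regular and F-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. \textbf{11} (2002).
\bibitem[LV]{LV} A. Laeremans and W. Veys, \emph{On the poles of maximal order of the topological zeta function}, Bull. London Math. Soc. \textbf{31} (1999).
\bibitem[LSV]{LSV} A. Lemahieu, D. Segers and W. Veys, \emph{On the poles of topological zeta functions}, Proc. Amer. Math. Soc. \textbf{134} (2006).
\bibitem[Lo]{Lo} F. Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988).
\bibitem[NX]{NX} J. Nicaise and C. Xu, \emph{Poles of maximal order of motivic zeta functions}, Duke Math. J. \textbf{165} (2016).
\bibitem[Qu]{Qu} M. H. Quek, \emph{Logarithmic resolution via weighted toroidal blow-ups}, Algebr. Geom. \textbf{9} (2022); arXiv:2005.05939.
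\bibitem[Ro]{Ro} R. T. Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.
\bibitem[Se]{Se} D. Segers, \emph{Lower bound for the poles of Igusa's $p$-adic zeta functions}, Math. Ann. \textbf{336} (2006).
\bibitem[SVV]{SVV} D. Segers, L. Van Proeyen and W. Veys, \emph{The motivic zeta function and its smallest poles}, J. Algebra \textbf{317} (2007).
\bibitem[SV]{SV} D. Segers and W. Veys, \emph{On the smallest poles of topological zeta functions}, Compositio Math. \textbf{140} (2004).
\end{thebibliography}}

\end{document}
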